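\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gL}{\varLambda}
\newcommand{\gS}{\varSigma}
\newcommand{\gP}{\varPhi}
\newcommand{\frot}{f_{\mathrm{rot}}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[Coincidence rotations of $A_4$ without quaternions]
{Counting the coincidence rotations of $A_4$\\ without quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Dirichlet series that counts the coincidence rotations of the
  root lattice $A_4$ by their index was found by Baake, Grimm, Heuer
  and Zeiner through the arithmetic of the icosian ring. Here, an
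  elementary proof of their formula is given. It rests on a projection
  for even lattices, which reduces the problem, one prime at a time,
  to counting the points and lines of a quadric over a finite field.
\end{abstract}

\maketitle

\section{Introduction and setting}

Two lattices $M$ and $N$ of full rank in a Euclidean space are
\emph{commensurate} if $M\cap N$ has finite index in both. When their
covolumes agree, so do the two indices, and we write
\[
   \gS(M,N) \,=\, [M : M\cap N] \,=\, [N : M\cap N] .
\]
A rotation $R$ for which $RL$ is commensurate with a given lattice $L$
is a \emph{coincidence rotation} of $L$, with \emph{index} $\gS(L,RL)$
and \emph{coincidence site lattice} (CSL) $L\cap RL$. These notions
come from the crystallography of grain boundaries; see \cite{B,BZ} for
surveys.

We are concerned with the root lattice
\[
   L \,=\, A_4 \,=\, \{ x\in\ZZ^5 \mid x_1+\dots+x_5=0 \},
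\]
regarded as a lattice in the $4$-space that it spans. Its symmetry
group $\{\pm 1\}\times S_5$ consists of $120$ rotations and $120$
orientation reversing maps. We denote the number of coincidence
rotations of index $m$ by $120\,\frot(m)$, and put
\[
   \gP(s) \,=\, \sum_{m\ge 1} \frot(m)\, m^{-s} .
\]

The main result of Baake, Grimm, Heuer and Zeiner
\cite[Thm.~4]{BGHZ} says that $\frot$ is multiplicative and gives
$\gP$ in closed form. Their proof embeds $L$ into the icosian ring. It
uses the classification of similar sublattices from \cite{BHM} to
parametrise the rotations by quaternions, then a formula for the index
(whose proof is deferred to other work), and finally the factorisation
theory of icosians and an enumeration of ideals. The later account in
\cite{BZ} takes the same route. Series of this type also occur in the
theory of $L$-functions on orthogonal groups \cite{MS,Sh}, where they
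are treated by $p$-adic methods; compare \cite{BT} for the related
count of maximal sublattices.

Below, we prove the same statement (Theorem~\ref{main}) without
parametrising the rotations. Instead, we sieve out the lattices $RL$
whose index is divisible by a prime $p$. By symmetry, each term of the
sieve is the unknown series $\gP$ times a simple rational function of
$p^{-s}$, so that multiplicativity and the Euler factor appear
together. The outside input consists of Hermite's inequality, the list
of root lattices of rank $4$, and the list of quadrics in
projective $3$-space over $\FF_p$.

The individual devices have well-known models. The projection in
Lemma~\ref{gate} is a lattice version of the gate property of
buildings and dual polar spaces \cite{Ti,DS}, and the case of index
$p$ in Lemma~\ref{small} is Kneser's neighbour construction
\cite{K,V}. The sieve weights are the M\"obius function of subspaces,
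as in Tamagawa's treatment of Hecke series \cite{Ta}. The combination
of projections with a sieve parallels Steinberg's computation of the
growth series of a Coxeter group \cite{St}.

\section{The root lattice $A_4$ and its commensurate copies}

Throughout, sublattices have finite index, and Dirichlet series are
formal. Let $Q(x)=\frac12\ip{x}{x}$. A lattice $\gL$ is \emph{even} if
$Q(\gL)\subset\ZZ$. It then lies in its dual lattice $\gL^*$, and
$[\gL^*:\gL]$ is the determinant $\det\gL$ of a Gram matrix. The
lattice $L$ is even, with $\det L=5$. It is classical that this
characterises $L$.

\begin{fact}\label{unique}
  Every even lattice of determinant $5$ in Euclidean $4$-space is
  isometric to $A_4$.
\end{fact}
\begin{proof}
By Hermite's inequality \cite[Ch.~2]{M}, a lattice $\gL$ of rank $n$
has a basis $(b_i)$ with
$\prod_i\ip{b_i}{b_i}\le (4/3)^{n(n-1)/2}\det\gL$. In our case, four
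positive even integers have a product of at most $5\,(4/3)^6<32$, so
all of them equal $2$. Thus $\gL$ is a root lattice. Those of rank $4$
are $A_1^4$, $A_1^2\oplus A_2$, $A_2^2$, $A_1\oplus A_3$, $A_4$ and
$D_4$, with determinants $16$, $12$, $9$, $8$, $5$ and $4$; see
\cite[Ch.~4]{CS}.
\end{proof}

Let $\cX$ be the set of even lattices of determinant $5$ that are
commensurate with $L$. By Fact~\ref{unique}, each $M\in\cX$ equals
$RL$ for exactly $120$ rotations $R$. Hence, the CSLs are the lattices
$L\cap M$ with $M\in\cX$, and $\frot(m)$ is the number of $M\in\cX$
with $\gS(L,M)=m$. This number is finite, as
$mL\subset M\subset \frac1m L$. An isometry that takes $L$ to another
member of $\cX$ permutes $\cX$, so any member can serve as the base
point:
\begin{equation}\label{base}
   \gP(s) \,=\, \sum_{M\in\cX} \gS(N,M)^{-s}
   \qquad\text{for every } N\in\cX .
\end{equation}
We also note that
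\begin{equation}\label{maximal}
   M\cap N^* \,=\, M\cap N \qquad\text{for } M,N\in\cX .
\end{equation}
Indeed, $N+(M\cap N^*)$ is even. If it contains $N$ with index $i$,
its determinant $5/i^2$ is an integer, whence $i=1$.

For a sublattice $\gL$ of $L$, let
$\cX_\gL=\{N\in\cX\mid \gL\subset N\}$. This set is finite, because its
members lie between $\gL$ and $\gL^*$. We can project $\cX$ onto it as
follows.

\begin{lemma}\label{gate}
  For $M\in\cX$, the lattice $M_\gL := \gL+(M\cap\gL^*)$ belongs to
  $\cX_\gL$, and every $N\in\cX_\gL$ satisfies
\[
    N\cap M_\gL \,=\, \gL+(N\cap M)
    \qquad\text{and}\qquad
    \gS(N,M) \,=\, \gS(N,M_\gL)\,\gS(M_\gL,M) .
\]
\end{lemma}
\begin{proof}
We use the modular law, $A\cap(B+C)=B+(A\cap C)$ for $B\subset A$.
The two summands of $M_\gL$ are even and have integral inner products
with each other, so $M_\gL$ is even. Its dual is
\[
   (M_\gL)^* \,=\, \gL^*\cap(\gL+M^*) \,=\, \gL+(M^*\cap\gL^*) .
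\]
Thus $(M_\gL)^*/M_\gL$ is a quotient of $(M^*\cap\gL^*)/(M\cap\gL^*)$,
which embeds into $M^*/M$. So $\det M_\gL$ divides $5$. It is also $5$
times a rational square, as $M_\gL$ is commensurate with $L$. Hence
$\det M_\gL=5$ and $M_\gL\in\cX_\gL$.

Since $\gL\subset N\subset\gL^*$, the first identity is the modular
law again. It shows that $[N\cap M_\gL : N\cap M]=[\gL:\gL\cap M]$,
whence $\gS(N,M)=\gS(N,M_\gL)\,[\gL:\gL\cap M]$. The choice $N=M_\gL$
identifies the last factor as $\gS(M_\gL,M)$.
\end{proof}

For $N=L$, the first identity gives
\begin{equation}\label{inside}
   L\cap M\subset\gL \quad\Longleftrightarrow\quad L\cap M_\gL=\gL .
\end{equation}
In particular, a sublattice of $L$ that contains a CSL is itself a
CSL.

Let us call $\gL$ \emph{balanced} if the finite sum
\[
   W_\gL(s) \,=\, \sum_{N'\in\cX_\gL} \gS(N,N')^{-s}
\]
is the same for all $N\in\cX_\gL$. Taking $N=L$, we see that the
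coefficient $c_\gL$ of $[L:\gL]^{-s}$ in $W_\gL$ is then the number of
$N'\in\cX$ with $L\cap N'=\gL$.

\begin{prop}\label{share}
  If $\gL$ is a balanced sublattice of $L$, then
\[
   S_\gL(s) \,:=
   \sum_{\substack{M\in\cX\\ L\cap M\subset\gL}} \gS(L,M)^{-s}
   \,=\, \frac{c_\gL\,[L:\gL]^{-s}}{W_\gL(s)}\;\gP(s) .
\]
\end{prop}
\begin{proof}
For $N\in\cX_\gL$, let $F_N(s)$ be the sum of $\gS(N,M)^{-s}$ over all
$M\in\cX$ with $M_\gL=N$. Sorting the terms of \eqref{base} by
$M_\gL$, we obtain from Lemma~\ref{gate} that
\[
   \gP(s) \,=\, \sum_{N'\in\cX_\gL} \gS(N,N')^{-s}\,F_{N'}(s)
   \qquad\text{for all } N\in\cX_\gL .
\]
As $\gS(N,N)=1$ and $\gS(N,N')>1$ for $N'\ne N$, these equations
express the $m$th coefficient of each $F_N$ through $\frot(m)$ and
earlier coefficients of the $F_{N'}$. So they have only one solution.
Since $\gL$ is balanced, setting all $F_N$ equal to $\gP/W_\gL$ solves
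them. (The series $W_\gL$ has constant term $1$ and is thus
invertible.) Hence $F_N=\gP/W_\gL$ for all $N\in\cX_\gL$.

By \eqref{inside} and Lemma~\ref{gate}, $S_\gL$ is the sum of
$[L:\gL]^{-s}F_N$ over the $c_\gL$ lattices $N$ with $L\cap N=\gL$,
which gives the formula.
\end{proof}

\section{Coincidence site lattices via finite quadrics}

Fix a prime $p$ and write $t=p^{-s}$. Only the CSLs that contain $pL$
will be needed. The form $Q$ induces a quadratic form on
$L/pL\simeq\FF_p^4$, whose polar form is the inner product modulo $p$.
Let $\cQ$ be the associated quadric in projective $3$-space. We use
projective language, so points, lines and planes are subspaces of
$L/pL$ of dimensions $1$, $2$ and $3$. A point $U$ of $\cQ$ is
\emph{smooth} if it is not in the radical of the polar form, and its
\emph{tangent plane} is then $U^\perp$.

\begin{fact}\label{quadric}
  The quadric $\cQ$ contains no plane. For $p\ne 5$, its points are
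  smooth and have distinct tangent planes. Moreover, the following
  holds.
\begin{enumerate}
\item If $p\equiv\pm2\ (5)$, it has $p^2+1$ points and contains no
  line.
\item If $p\equiv\pm1\ (5)$, it has $(p+1)^2$ points, and its lines
  form two families of $p+1$ lines each. Two distinct lines meet if
  and only if they belong to different families.
\item If $p=5$, all its lines pass through its only non-smooth point.
  There are six tangent planes, each of which belongs to five smooth
  points.
\end{enumerate}
\end{fact}
\begin{proof}
For $p\ne5$, the polar form is non-degenerate. So $\cQ$ is elliptic or
hyperbolic, and (1) and (2) are the standard descriptions of these two
types \cite[Ch.~15]{H}. For odd $p$, it is hyperbolic precisely when
$\det L=5$ is a square modulo $p$, which means $p\equiv\pm1\ (5)$ by
quadratic reciprocity. For $p=2$, the space $L/2L$ consists of the
words of even weight in $\FF_2^5$, and $Q$ is half the weight modulo
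$2$. This gives five points, so $\cQ$ is elliptic.

For $p=5$, the radical is a single point, as $L^*/L$ has order $5$.
Thus $\cQ$ is a cone over a non-degenerate conic, which has six
points. Each of the six lines of the cone carries five smooth points,
and two smooth points have the same tangent plane exactly when they
lie on the same line.
\end{proof}

\begin{lemma}\label{small}
  The CSLs $\gL$ with $pL\subset\gL\subsetneq L$ are balanced, and
  they are precisely the following lattices.
\begin{enumerate}
\item[(a)] The preimages in $L$ of the tangent planes of $\cQ$. They
  have index $p$, with $W_\gL=1+t$ for $p\ne5$ and $W_\gL=1+5t$ for
  $p=5$.
\item[(b)] For $p\equiv\pm1\ (5)$ only, the preimages of the lines on
  $\cQ$. They have index $p^2$, with
  $W_\gL=1+(p+1)t+pt^2=(1+t)(1+pt)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N\in\cX$ be such that $\gL=L\cap N$ contains $pL$ and has index
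$p^k>1$. From $pL\subset N$, we get $pN\subset L^*$, so $pN\subset L$
by \eqref{maximal}. The image $U(N)$ of $pN$ in $L/pL$ is isomorphic
to $N/\gL$, hence of dimension $k$, and $Q$ vanishes on it. The
preimage of $U(N)^\perp$ in $L$ is $L\cap N^*$, which is $\gL$ by
\eqref{maximal}. Thus $U(N)^\perp$ has codimension $k$, so $U(N)$
meets the radical trivially. By Fact~\ref{quadric}, either $U(N)$ is a
smooth point, or $p\equiv\pm1\ (5)$ and $U(N)=U(N)^\perp$ is a line on
$\cQ$. Therefore, $\gL$ is on our list.

It remains to show that the listed lattices are balanced, with $W_\gL$
as stated. They are then CSLs, because $c_\gL>0$.

(a) Let $v\in L$ represent a smooth point $U$, and let $\gL$ be the
preimage of $U^\perp$. Any $N$ with $U(N)=U$ has the form
\[
    N_x \,=\, \gL+\ZZ\,(v/p+x) \qquad\text{with } x\in L .
\]
Conversely, since $v\in\gL\setminus pL$, every $N_x$ contains $\gL$
with index $p$, meets $L$ in $\gL$, and has determinant $5$. It
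depends only on the class of $x$ in $L/\gL$. As $v/p+x\in\gL^*$, the
lattice $N_x$ is even if and only if $Q(v/p+x)\in\ZZ$, that is,
\[
    \ip{v}{x} \,\equiv\, -\,Q(v)/p \pmod p .
\]
Exactly one class in $L/\gL$ solves this congruence. So $U=U(N)$ for
exactly one $N$.

Any two distinct members of $\cX_\gL$ intersect in $\gL$, which has
prime index in both. Consequently, $\cX_\gL$ consists of $L$ and of
one further lattice for each smooth point with tangent plane
$U^\perp$. If there are $c$ such points, every base point gives
$W_\gL=1+ct$. By Fact~\ref{quadric}, $c=1$ for $p\neq 5$ and $c=5$ for
$p=5$.

(b) Here, $Q(\gL)\subset p\ZZ$ and $\det\gL=5p^4$, so
$\gL/\sqrt{p}$ is isometric to $A_4$ by Fact~\ref{unique}. Hence, the
form $Q/p$ on $\gL/p\gL$ defines another copy of $\cQ$. Each
$N\in\cX_\gL$ contains $\gL$ with index $p^2$ and lies in $\gL^*$.
Since $[\gL^*:\frac1p\gL]=5$ is prime to $p$, this forces
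$N\subset\frac1p\gL$. A lattice $N$ between $\gL$ and $\frac1p\gL$ is
even if and only if $Q/p$ vanishes on $pN/p\gL$. Thus
$N\mapsto pN/p\gL$ is a bijection from $\cX_\gL$ to the lines on the
new quadric, and $\gS(N,N')$ is $1$, $p$ or $p^2$ according as the two
lines coincide, meet in a point, or are disjoint. By
Fact~\ref{quadric}, each line meets $p+1$ others and misses the
remaining $p$.
\end{proof}

\section{A sieve for the generating function}

We can now derive the result of \cite{BGHZ}. Let $\zeta$ be the
Riemann zeta function and $\zeta_K$ the Dedekind zeta function of
$K=\QQ(\sqrt5\,)$.

\begin{theorem}\label{main}
  The lattice $A_4$ has $120\,\frot(m)$ coincidence rotations of index
  $m$, where $\frot$ is the multiplicative function given by
\begin{align*}
   \sum_{m\ge1}\frac{\frot(m)}{m^s}
   \,&=\, \frac{1+5^{1-s}}{1-5^{2-s}}
     \prod_{p\equiv\pm1\,(5)}
     \frac{(1+p^{-s})(1+p^{1-s})}{(1-p^{1-s})(1-p^{2-s})}
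     \prod_{p\equiv\pm2\,(5)} \frac{1+p^{-s}}{1-p^{2-s}} \\[1mm]
   &=\, \frac{\zeta_K(s-1)}{1+5^{-s}}\;
     \frac{\zeta(s)\,\zeta(s-2)}{\zeta(2s)\,\zeta(2s-2)} .
\end{align*}
\end{theorem}
\begin{proof}
Fix a prime $p$ and keep $t=p^{-s}$. For $M\in\cX$, consider the
lattices between $pL+(L\cap M)$ and $L$. All of them are CSLs by
\eqref{inside}. So Lemma~\ref{small} shows that
$L/(pL+(L\cap M))\simeq\FF_p^k$ with $k\le2$, and $k=0$ holds
precisely when $p\nmid\gS(L,M)$. Give these lattices the weight $1$,
$-1$ or $p$ according as their index in $L$ is $1$, $p$ or $p^2$. For
$k=0,1,2$, their total weight is
\[
    1, \qquad 1-1=0, \qquad 1-(p+1)+p=0 ,
\]
respectively. Multiplying by $\gS(L,M)^{-s}$ and summing over $M$
yields
\[
   \sum_{p\nmid m}\frac{\frot(m)}{m^s}
   \,=\, \gP(s)\,-\sum_{[L:\gL]=p} S_\gL(s)
   \,+\,p\sum_{[L:\gL]=p^2} S_\gL(s) ,
\]
where $\gL$ runs through the lattices of Lemma~\ref{small}. Their
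number is given by Fact~\ref{quadric}, and $S_\gL$ by
Proposition~\ref{share}. The right-hand side thus equals
$D_p(t)\,\gP(s)$, with
\begin{alignat*}{2}
   D_p(t) \,&=\, 1-(p^2+1)\,\frac{t}{1+t}
      \,=\, \frac{1-p^2t}{1+t}
      &\qquad&\text{for } p\equiv\pm2\ (5), \\[1mm]
   D_p(t) \,&=\, 1-6\cdot\frac{5t}{1+5t}
      \,=\, \frac{1-25t}{1+5t}
      &&\text{for } p=5, \\[1mm]
   D_p(t) \,&=\, 1-(p+1)^2\,\frac{t}{1+t}
      + p\cdot 2(p+1)\,\frac{p\,t^2}{(1+t)(1+pt)} \\
      &=\, \frac{(1-pt)(1-p^2t)}{(1+t)(1+pt)}
      &&\text{for } p\equiv\pm1\ (5).
\end{alignat*}
Write $1/D_p(t)=\sum_{r\ge0}a_r t^r$. Dividing by $D_p(t)$ and
comparing coefficients, we find $\frot(p^r m)=a_r\,\frot(m)$ whenever
$p\nmid m$. As $\frot(1)=1$ and $p$ was arbitrary, $\frot$ is
multiplicative, with Euler factors $1/D_p(p^{-s})$. This is the first
formula.

For the second, note that
$\zeta(s)\zeta(s-2)/\bigl(\zeta(2s)\zeta(2s-2)\bigr)$ has the Euler
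factor $(1+t)(1-p^2t^2)/(1-p^2t)$, while that of $\zeta_K(s-1)$ is
$(1-p^2t^2)^{-1}$, $(1-5t)^{-1}$ or $(1-pt)^{-2}$ in the three cases
above. The product of the two is $1/D_p(t)$ for $p\ne5$, and
$(1+t)/D_5(t)$ for $p=5$.
\end{proof}

The product converges absolutely for $\operatorname{Re}(s)>3$, so the
formal identities hold there analytically. Expanding the Euler factors
gives, for $r\ge1$,
\[
   \frot(p^r) \,=\, \begin{cases}
     (p^2+1)\,p^{2r-2}, & p\equiv\pm2\ (5), \\
     6\cdot5^{2r-1}, & p=5, \\
     \frac{p+1}{p-1}\,\bigl(p^{2r}+p^{2r-2}-2p^{r-1}\bigr),
        & p\equiv\pm1\ (5).
   \end{cases}
\]
In particular, every positive integer occurs as an index, and the
first values of $\frot$ are $1$, $5$, $10$, $20$, $30$, $50$, $50$,
$80$, $90$, $150$, $144$.

\section{Related results and further directions}

Several members of $\cX$ may cut out the same CSL. For prime index,
Lemma~\ref{small} shows how this happens: the members of $\cX$
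correspond to the smooth points of $\cQ$, and the CSLs to its tangent
planes. The two numbers differ only for the cone, which explains why
$\frot(5)=30$ although there are just six CSLs of index $5$. The
number of CSLs of arbitrary index was determined by Heuer and Zeiner
\cite{HZ}. Their work builds on the description of individual CSLs by
icosians in \cite{BGHZ}, which we have neither used nor reproved.

Multiplicativity in coincidence problems is usually traced to unique
factorisation in a suitable order; see \cite{Z} for a discussion. In
our proof, that role is played by the freedom to move the base point
in \eqref{base}. Lemma~\ref{gate} holds, with the same proof, for any
even lattice of squarefree determinant, and so does
Proposition~\ref{share} if all members of the corresponding set $\cX$
are isometric. For $A_2$, say, the quadric has two smooth points if
$p\equiv1\ (3)$ and none otherwise. The sieve gives
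$D_p(t)=1-2t/(1+t)$ for the former primes, and thus the known series
$\prod_{p\equiv1\,(3)}(1+p^{-s})/(1-p^{-s})$; compare \cite{BGHZ}. The
same hypotheses are met by $E_8$, where subspaces of higher dimension
would enter the sieve. We do not carry out that calculation here.

\end{document}
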